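\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\gitq}{/\!\!/}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ub}{\overline{U}}

\begin{document}

\title{The boundary of the associated form compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

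\begin{abstract}
We show that the compactification of the moduli space of smooth hypersurfaces by associated forms replaces deep strata of the discriminant by divisors. For binary forms we determine the whole boundary. For plane curves we prove that every variety over a number field is stably birational to a boundary divisor, and that the compactification is not normal in large degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U_{m,n}$ be the moduli space of smooth hypersurfaces of degree $m$ in $\PP^{n-1}$, and $V_{m,n}$ its GIT compactification \cite{GIT}. Here $n\ge2$, $m\ge3$ and $(n,m)\ne(2,3)$. The Milnor algebra of a smooth form $f$ is encoded by its Macaulay inverse system $A(f)$, a form of degree $n(m-2)$ known as the \emph{associated form} of $f$ \cite{EI,AI}. Fedorchuk and Isaev proved that $A(f)$ is polystable \cite{FIstab} and that the resulting morphism
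\[
\bar A\colon U_{m,n}\to V_{n(m-2),n}
\]
is a locally closed immersion \cite[Theorem 1.1]{FI}. The closure $\Ub_{m,n}$ of its image is thus a second canonical compactification of $U_{m,n}$. They also showed that it often differs from the first, because the discriminant divisor gets contracted.

Since $U_{m,n}$ is affine, its complement in $\Ub_{m,n}$ has pure codimension one. We call the irreducible components of this complement \emph{boundary divisors}. If the discriminant does not supply them, what does? Our answer is that they come from hypersurfaces with many singularities.

Write $Z_f\subset\PP^{n-1}$ for the scheme cut out by the partial derivatives of $f$. We say that $f$ is \emph{determined by its singular scheme} if every form $g$ of degree $m$ with $Z_f\subset Z_g$ is a multiple of $f$. We call $f$ \emph{admissible} if, in addition, its singular points span $\PP^{n-1}$. For $\mu\ge1$, let $\Sigma_\mu$ be the locus of hypersurfaces whose singularities are isolated and quasi-homogeneous, with total Milnor number $\mu$.

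\begin{theorem}\label{T:main}
Every irreducible component $\Sigma$ of $\Sigma_\mu$ whose general member is admissible gives a boundary divisor $B_\Sigma\subset\Ub_{m,n}$. Different components give different divisors. The general point of $B_\Sigma$ is a smooth hypersurface of degree $n(m-2)$, and all the $B_\Sigma$ pass through the point given by the Fermat hypersurface.
\end{theorem}

The precise statement, Theorem \ref{T:blowup}, identifies $\Ub_{m,n}$ locally with a quotient of the blow-up along $\Sigma_\mu$. It does not require $\Sigma_\mu$ to be smooth or of the expected dimension. Theorem \ref{T:regular} gives a converse for strata that have both properties. For example, the Severi variety of irreducible plane curves with $\delta$ nodes is turned into a divisor exactly when $\delta\ge m(m+3)/6$ and $(m,\delta)\ne(6,9)$ (Corollary \ref{C:Severi}). For binary forms the two theorems account for the entire boundary.

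\begin{theorem}\label{T:binary}
The boundary divisors of $\Ub_{m,2}$ are in bijection with the partitions $m=\lambda_1+\dots+\lambda_r$ with $r\ge2$ and all $\lambda_i\ge2$. The divisor attached to $\lambda$ is the closure of the set of classes of semistable forms
\begin{equation}\label{E:binary}
\sum_i \ell_i^{\,2m-2-\lambda_i}G_i,\qquad \deg\ell_i=1,\quad \deg G_i=\lambda_i-2.
\end{equation}
In particular, there are $p(m)-p(m-1)-1$ of them, where $p$ is the partition function.
\end{theorem}

In three variables the boundary is universal.

\begin{theorem}\label{T:Murphy}\leavevmode
\begin{enumerate}
\item Let $T$ be an irreducible complex variety defined over a number field. For all $m\gg0$, some boundary divisor of $\Ub_{m,3}$ is stably birational to $T$.
\item Let $I\subset(w_1,\dots,w_k)^2$ be an ideal of $\QQ[w_1,\dots,w_k]$. For all $m\gg0$, the singularity at the origin of the extended Rees algebra $\CC[w,t,I/t]$ occurs on $\Ub_{m,3}$, up to smooth factors.
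\end{enumerate}
In particular, for $m\gg0$ the variety $\Ub_{m,3}$ is neither normal nor Cohen--Macaulay.
\end{theorem}

By contrast, $V_{m,n}$ has a single boundary divisor, and is normal and Cohen--Macaulay. For $n\ge3$ we do not obtain all boundary divisors: in particular, we do not treat those lying over non-isolated or non-quasi-homogeneous singularities.

The closest earlier results are in \cite[Section 5]{FI}, which studies hypersurfaces with at most $n$ linearly independent nodes and finds the Fermat form as a limit, and in \cite{AI}, where the associated forms of binary complete intersections are characterized by the non-vanishing of the catalecticant. Our starting point is that $A(f)$ is the inverse of $f$ in an algebra that varies flatly across the discriminant. This formula is a form of classical residue duality; see \cite{AI} for the associated form as a residue, \cite{CCD} for the passage to affine residues, and \cite{EGH} for the underlying Cayley--Bacharach property. Theorem \ref{T:Murphy} rests on Mn\"ev's universality theorem, in the scheme-theoretic form of Lafforgue \cite{Laf} and Lee--Vakil \cite{LV}. The strategy of transporting that theorem to other moduli spaces follows Vakil \cite{Vakil}.

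\subsection{Notation and conventions}
Let $S=\CC[x_1,\dots,x_n]$ act on $\D=\CC[z_1,\dots,z_n]$ by differentiation, written $h\circ F$, so that $\D_k=S_k^\vee$. Put
\[
d=m-1,\qquad s=n(d-1),\qquad P=\PP(S_m),\qquad N=\dim P,
\]
and let $\Delta\subset P$ be the discriminant. For $f\notin\Delta$, the point $A(f)\in\PP(\D_s)$ is the unique one killed by all the $\partial f/\partial x_i$. Our assumptions give $s\ge3$, so smooth forms in $\D_s$ are stable.

For $p=[a_1:\dots:a_n]$ put $\ell_p=\sum a_iz_i$. Then $\ell_p^s\in S_s^\vee$ is proportional to evaluation at $p$. For a finite subscheme $Z\subset\PP^{n-1}$, we denote by $\langle Z\rangle\subset\PP(\D_s)$ the space of functionals vanishing on $(I_Z)_s$. Two singularities agree \emph{up to smooth factors} if their completed local rings become isomorphic after adjoining formal variables to each.

\section{The graph of the associated form morphism}

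Let $Y\subset\PP(\D_s)$ be the closure of $A(P\setminus\Delta)$, so that $\Ub_{m,n}=Y^{ss}\gitq\SL(n)$. Let $\Gamma\subset P\times Y$ be the closure of the graph of $A$. We write $\Gamma_f\subset Y$ for its fiber over $f$, and $\Gamma_\Delta$ for the preimage of $\Delta$. The components of $\Gamma_\Delta$ are $\SL(n)$-invariant and have dimension $N-1$. For $F\in\D_s$, set
\[
W(F)=\{g\in S_m\mid (\partial g/\partial x_i)\circ F=0\text{ for all }i\}.
\]
If $(f,F)\in\Gamma$, then $f\in W(F)$.

\begin{lemma}\label{L:Ycirc}
The projection $\Gamma\to Y$ is an isomorphism over the open set $Y^\circ=\{F\in Y\mid\dim W(F)=1\}$.
\end{lemma}

\begin{proof}
On the reduced scheme $Y^\circ$, the lines $W(F)$ are the kernels of a bundle map of constant rank. They define a morphism $Y^\circ\to P$, whose graph is the part of $\Gamma$ over $Y^\circ$.
\end{proof}

Let $P_\mu\subset P$ be the open set of forms with isolated singularities and total Milnor number at most $\mu$. The schemes $Z_f$ form a finite family over $P_\mu$. We define $\Sigma_\mu\subset P_\mu$ as a scheme by the $(\mu-1)$st Fitting ideal of the direct image of the structure sheaf of this family. Its points are the forms whose total Milnor and Tjurina numbers both equal $\mu$. By Saito's theorem \cite{Saito}, these two numbers agree at a singular point if and only if the local equation is, in suitable analytic coordinates, weighted homogeneous of degree $1$ with weights in $(0,1/2]$. So $\Sigma_\mu$ is the locus described in the introduction. Admissibility is an open condition on it, since the $Z_f$ form a flat family there.

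The following result contains Theorem \ref{T:main}.

\begin{theorem}\label{T:blowup}
Let $\widetilde P_\mu$ be the blow-up of $P_\mu$ along $\Sigma_\mu$.
\begin{enumerate}
\item Let $f\in\Sigma_\mu$ be admissible and $g\in S_m$ general. Let $\xi\in\widetilde P_\mu$ be the limit of $f+tg$ as $t\to0$. Then $A\colon\widetilde P_\mu\dashrightarrow Y$ is an open immersion near $\xi$, and $A(\xi)$ is a smooth form with $W(A(\xi))=\CC f$.
\item Let $\Sigma$ be a component of $\Sigma_\mu$ whose general member is admissible. There is an invariant prime divisor $D_\Sigma\subset Y$, containing a Fermat form, on which $F\mapsto W(F)$ is a dominant rational map to $\Sigma$. Its image $B_\Sigma$ in $\Ub_{m,n}$ is a boundary divisor, and $B_\Sigma$ determines $\Sigma$.
\item If moreover $\Sigma_\mu$ is generically reduced along $\Sigma$, then $D_\Sigma$ is birational to the projectivized normal bundle of $\Sigma$.
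\end{enumerate}
\end{theorem}

We call $f\in\Sigma_\mu$ \emph{regular} if $\Sigma_\mu$ is smooth of codimension $\mu$ at $f$.

\begin{theorem}\label{T:regular}\leavevmode
\begin{enumerate}
\item If $f$ has only simple singularities and $Z_f$ imposes independent conditions on $S_m$, then $f$ is regular.
\item If $f$ is regular, then $\Gamma_f=\langle Z_f\rangle$.
\item Let $\Sigma$ be a component of $\Sigma_\mu$ whose general member is regular. Then the preimage in $\Gamma$ of the regular locus of $\Sigma$ is dense in a component of $\Gamma_\Delta$. If the general member of $\Sigma$ is not determined by its singular scheme, this component is contracted by $\Gamma\to Y$.
\end{enumerate}
\end{theorem}

\section{Preliminaries on residues}

Suppose that $f(x_1,\dots,x_{n-1},0)$ is a smooth form in $n-1$ variables. This is an open condition on $f$. By Bertini's theorem, it holds in general coordinates whenever $Z_f$ is finite. It says that
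\[
\partial f/\partial x_1,\ \dots,\ \partial f/\partial x_{n-1},\ x_n
\]
is a regular sequence. Put $\varphi(y)=f(y_1,\dots,y_{n-1},1)$ and
\[
M_f=\CC[y_1,\dots,y_{n-1}]/(\partial\varphi/\partial y_1,\dots,\partial\varphi/\partial y_{n-1}).
\]
We map forms to $M_f$ by setting $x_n=1$. By Euler's formula, $\partial f/\partial x_n$ maps to $m\varphi$. Hence
\begin{equation}\label{E:OZ}
M_f/\varphi M_f=\cO_{Z_f}.
\end{equation}
The generalized kernel of multiplication by $\varphi$ is the product of the local Milnor algebras of the singular points of $f$.

Let $M_f^{\le k}$ be the image of $S_k$. Since $x_n$ is a non-zero-divisor modulo the first $n-1$ partials, the kernel of $S_k\to M_f$ is the degree $k$ part of the ideal they generate. The associated graded ring of $M_f$ is therefore the Milnor algebra of $f(x_1,\dots,x_{n-1},0)$. It is Gorenstein of dimension $d^{n-1}$, with socle in degree
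\[
\sigma=(n-1)(d-1)=s-d+1.
\]
Thus $M_f^{\le\sigma}=M_f$, and $M_f^{\le\sigma-1}$ is the kernel of a non-zero functional $\rho$. The pairing $(a,b)\mapsto\rho(ab)$ is perfect, because it is perfect on the associated graded ring. As $f$ varies, the spaces $M_f^{\le k}$ form vector bundles, and $\rho$ can locally be chosen to vary holomorphically. We obtain a map of bundles, injective on every fiber,
\[
\iota\colon M_f\to S_s^\vee=\D_s,\qquad \iota(v)(h)=\rho(vh).
\]

\begin{lemma}\label{L:apolar}
For $h\in S_d$ and $v\in M_f$, we have $h\circ\iota(v)=0$ if and only if $hv\in\CC\cdot1$.
\end{lemma}

\begin{proof}
Since $s-d=\sigma-1$, the first condition says that $hv$ is orthogonal to $M_f^{\le\sigma-1}=\ker\rho$. This hyperplane is the orthogonal complement of $1$.
\end{proof}

\begin{corollary}\label{C:inverse}
If $f$ is smooth, then $A(f)=[\iota(\varphi^{-1})]$. If $f$ is singular, then
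\[
\Gamma_f\subset\PP\bigl(\iota(\Ann\varphi)\bigr)=\langle Z_f\rangle.
\]
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{L:apolar}. Since the image of $\iota$ is a subbundle, every point of $\Gamma_f$ has the form $[\iota(v)]$, and the lemma gives $\varphi v\in\CC\cdot1$. If $f$ is singular, then $\varphi$ is not a unit, so $\varphi v=0$. The last equality follows from \eqref{E:OZ}, as $\Ann\varphi$ is the orthogonal complement of $\varphi M_f$.
\end{proof}

\section{The blow-up along $\Sigma_\mu$}

This section contains the proofs of Theorems \ref{T:blowup} and \ref{T:regular}. Fix $f\in\Sigma_\mu$, and a small analytic neighborhood $\Omega$ of $f$ in an affine chart of $P$. Separating the eigenvalues of $\varphi$ near zero from the others splits the bundle of algebras over $\Omega$:
\[
M=M'\times M'',\qquad \varphi=(\varphi',\varphi'').
\]
Here $M'$ has rank $\mu$ and $\varphi''$ is invertible. By \eqref{E:OZ}, the scheme $\Sigma_\mu\cap\Omega$ is defined by the entries of the matrix of multiplication by $\varphi'$. Equivalently, it is the zero scheme of the section $\varphi'$. Hence the blow-up $\widetilde\Omega$ is the closure of the graph of $[\varphi']$ in the bundle $\PP(M')$ of lines in $M'$.

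Let $\widetilde\Omega^\times\subset\widetilde\Omega$ be the open set of lines spanned by a unit $u\in M'$. Choosing $u$ locally, we can write $\varphi'=tu$, where $t$ is a local equation of the exceptional divisor.

\begin{prop}\label{P:chart}
The formula
\[
[u]\longmapsto\bigl[\iota\bigl(u^{-1},\,t/\varphi''\bigr)\bigr]
\]
defines an isomorphism over $\Omega$ from $\widetilde\Omega^\times$ onto an open subset $\Gamma^\times$ of $\Gamma$. Every point of $\Gamma^\times\cap\Gamma_\Delta$ lies over $\Sigma_\mu$.
\end{prop}

\begin{proof}
The formula is unchanged when $u$ is rescaled. Over $\Omega\setminus\Delta$ it gives $[\iota(t\varphi^{-1})]$, which is the associated form. So it defines a holomorphic map to $\Gamma$. By Corollary \ref{C:inverse}, the part of $\Gamma$ over $\Omega$ lies in $\PP(\iota(M))$. Let $\Gamma^\times$ consist of its points $[\iota(v',v'')]$ with $v'$ a unit. On $\Gamma^\times$ we have the holomorphic map $[\iota(v',v'')]\mapsto[1/v']$. The two maps are mutually inverse over $\Omega\setminus\Delta$, whose preimage is dense in both of these reduced spaces. Hence they are mutually inverse everywhere. Finally, if $tu$ is not a unit, then $t=0$.
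\end{proof}

For each singular point $p$ of $f$, choose weighted homogeneous coordinates at $p$, and let $\theta_p$ be the Euler field, so that $\theta_p\varphi=\varphi$. Let $M_p$ be the local Milnor algebra. Define
\[
E\colon S_m\to M'_f=\prod_pM_p,\qquad E(g)=(g-\theta_pg)_p.
\]
This is the linear part of the Euler field of an unfolding (cf.\ \cite{Hertling}). Note that $E(g)$ is a unit if and only if $g$ vanishes at no singular point of $f$.

\begin{lemma}\label{L:pencil}
The derivative of $\varphi'$ at $f$ in the direction $g$ is $E(g)$. If $E(g)$ is a unit, then the limit of $f+tg$ in $\widetilde\Omega$ is $[E(g)]\in\widetilde\Omega^\times$, and
\[
\lim_{t\to0}A(f+tg)=F_g,\qquad\text{where } F_g:=\bigl[\iota\bigl(E(g)^{-1},0\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
The factor of $M'_{f+tg}$ supported near $p$ is the quotient of the ring of holomorphic functions near $p$ by the partials of $\varphi+tg$. In this quotient,
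\[
\varphi+tg=(1-\theta_p)(\varphi+tg)=t(g-\theta_pg).
\]
This proves the first claim, and the rest follows from Proposition \ref{P:chart}.
\end{proof}

For nodal $f$, the lemma reads $F_g=[\sum_pc_p\,\ell_p^s/g(p)]$, with non-zero constants $c_p$ independent of $g$. We show next that the limit remembers enough of the singular scheme.

\begin{lemma}\label{L:W}
Suppose that $f$ has at least two singular points and that $E(g)$ is a unit. Then $W(F_g)=\{h\in S_m\mid Z_f\subset Z_h\}$.
\end{lemma}

\begin{proof}
First, $M''_f\neq0$. Otherwise $\varphi=0$ in $M_f$, so $\partial f/\partial x_n$ is a linear combination of the other partials. Then $f$ is a cone, and a cone with isolated singularities has only one singular point.

By Lemma \ref{L:apolar}, a form $q\in S_d$ kills $F_g$ if and only if $(qE(g)^{-1},0)$ is a multiple of $(1,1)$. Since $M_f''\ne0$, this means that $q=0$ in $M'_f=\cO_{Z_f}$. Now apply this to the partials of $h$.
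\end{proof}

\begin{lemma}\label{L:Fermat}
If the singular points of $f$ span $\PP^{n-1}$, then the closure of the family of the forms $F_g$ contains a Fermat form. In particular, $F_g$ is smooth for general $g$.
\end{lemma}

\begin{proof}
Choose linearly independent singular points $p_1,\dots,p_n$. Let $\fm_i$ be the maximal ideal of $M_{p_i}$, and let $k_i\ge0$ be the largest integer with $\fm_i^{k_i}\ne0$. Since $M_{p_i}$ is Gorenstein, $\fm_i^{k_i}$ is its socle. For $\nu\in\fm_i$, the power $\nu^{k_i}$ depends only on the class of $\nu$ in $\fm_i/\fm_i^2$, and it is non-zero when this class is general.

The forms of degree $m\ge3$ vanishing at $p_1,\dots,p_n$ have no other common zero, and their differentials at each $p_i$ are arbitrary. Moreover, $1-\theta_{p_i}$ is invertible on $\fm_i/\fm_i^2$, because the weights are at most $1/2$. So a general such form $g$ vanishes at no other singular point, and the component $\nu_i\in\fm_i$ of $E(g)$ satisfies $\nu_i^{k_i}\ne0$.

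Choose $h_i\in S_m$ with $h_i(p_j)=\delta_{ij}$. For small $\epsilon>0$, put
\[
g_\epsilon=g-\sum_i\epsilon_ih_i,\qquad \epsilon_i=\epsilon^{1/(k_i+1)}.
\]
The component of $E(g_\epsilon)$ at $p_i$ is $\nu_i(\epsilon)-\epsilon_i$, where $\nu_i(\epsilon)\in\fm_i$ tends to $\nu_i$. Its inverse is
\[
-\sum_{j=0}^{k_i}\nu_i(\epsilon)^j\,\epsilon_i^{-j-1}.
\]
At the other singular points the inverse stays bounded. Therefore $\epsilon E(g_\epsilon)^{-1}$ tends to $-\sum_i\nu_i^{k_i}$. The map $\iota$ sends a generator of the socle of $M_{p_i}$ to a non-zero multiple of evaluation at $p_i$. Hence $F_{g_\epsilon}$ tends to $[\sum_ic_i\ell_{p_i}^s]$, with all $c_i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:blowup}]
By Lemma \ref{L:pencil}, the point $\xi$ lies in $\widetilde\Omega^\times$ and maps to $F_g$. This form is smooth by Lemma \ref{L:Fermat}, and $W(F_g)=\CC f$ by Lemma \ref{L:W}. Lemma \ref{L:Ycirc} and Proposition \ref{P:chart} show that $\widetilde P_\mu\dashrightarrow Y$ is birational and is an analytic isomorphism near $\xi$. A rational function that is holomorphic at a point is regular there, since the analytic local ring is faithfully flat over the algebraic one. Applying this to the map and to its inverse proves (1).

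For (2), take an admissible $f\in\Sigma$ that lies on no other component of $\Sigma_\mu$. We may also assume that any component of $\Gamma_\Delta$ whose image in $P$ contains $f$ has image containing $\Sigma$. The points $(f,F_g)$ form an irreducible subset of $\Gamma_\Delta$. Let $\widetilde D$ be a component containing it. Since $\widetilde D$ meets $\Gamma^\times$, Proposition \ref{P:chart} shows that its image in $P$ is contained in $\overline\Sigma$, and hence equal to $\overline\Sigma$. By (1), $\widetilde D$ maps birationally onto a divisor $D_\Sigma\subset Y$ that meets $Y^\circ$. This divisor contains a Fermat form by Lemma \ref{L:Fermat}.

A general $F\in D_\Sigma$ is stable, so $B_\Sigma$ is a divisor, and the fiber of $Y^{ss}\to\Ub_{m,n}$ through $F$ is the orbit of $F$. As $W(F)$ is spanned by a singular form, this orbit contains no associated form. Thus $B_\Sigma$ lies in the boundary. For the same reason $B_\Sigma$ determines $D_\Sigma$, which determines $\Sigma$ through $W$.

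Finally, by (1), $D_\Sigma$ is birational to a component of the exceptional divisor of $\widetilde P_\mu$ that dominates $\Sigma$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:regular}]
By Lemma \ref{L:pencil}, $f$ is regular if and only if $E$ is surjective. Now $E$ is the restriction map $S_m\to\cO_{Z_f}=\prod M_p$ followed by the operators $1-\theta_p$. For a simple singularity the eigenvalues of $\theta_p$ on $M_p$ are less than $1$. This proves (1).

If $E$ is surjective, the $F_g$ are dense in $\PP(\iota(M'_f))=\langle Z_f\rangle$. Together with Corollary \ref{C:inverse}, this proves (2).

By (2), the preimage in (3) is irreducible of dimension $(N-\mu)+(\mu-1)=N-1$. Suppose that $f\in\Sigma$ is general and that $Z_f\subset Z_h$ for some $h\notin\CC f$. For small $t$, the scheme $Z_{f+th}$ contains $Z_f$ and has length at most $\mu$, so it equals $Z_f$. Hence $f+th$ is a regular point of $\Sigma$, and $\Gamma_{f+th}=\Gamma_f$. So the projection to $Y$ has positive-dimensional fibers on this component.
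\end{proof}

\section{Binary forms and nodal hypersurfaces}

\begin{proof}[Proof of Theorem \ref{T:binary}]
Let $f$ be a singular binary form whose roots $p_i$ have multiplicities $\lambda_i$. Then $Z_f=\sum(\lambda_i-1)p_i$ has length less than $m$, so $f$ is regular by Theorem \ref{T:regular}(1). The components of the schemes $\Sigma_\mu$ are the strata given by the partitions $\lambda\ne(1,\dots,1)$. The space $\langle Z_f\rangle$ consists of the forms \eqref{E:binary} with $\ell_i=\ell_{p_i}$, the terms with $\lambda_i=1$ being omitted. Let $Y_\lambda$ be the closure of the union of these spaces over the stratum. By Theorem \ref{T:regular}(2),
\[
Y=A(P\setminus\Delta)\cup\bigcup_\lambda Y_\lambda .
\]
So the images of the sets $Y_\lambda^{ss}$ cover the boundary, which has pure dimension $m-4$.

We have $Z_f\subset Z_g$ if and only if $g$ vanishes to order at least $\lambda_i$ at each multiple root $p_i$ of $f$. Thus $f$ is determined by its singular scheme exactly when no $\lambda_i$ equals $1$. There are three cases.

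If exactly one part of $\lambda$ exceeds $1$, every form in $Y_\lambda$ has a root of multiplicity at least $m-2=s/2$. Such a form is either unstable or has the same image in the quotient as $(z_1z_2)^{m-2}=A(x_1^m+x_2^m)$. It contributes nothing to the boundary.

If at least two parts exceed $1$ and some part equals $1$, then $\dim Y_\lambda\le m-2$ by Theorem \ref{T:regular}(3). The general point of $Y_\lambda$ is stable by Lemma \ref{L:Fermat}, so the image has dimension at most $m-5$.

In the remaining case $f$ is admissible, and Theorem \ref{T:blowup} gives a boundary divisor, which is the image of $Y_\lambda^{ss}$. These divisors are distinct. There are $p(m)-p(m-1)$ partitions of $m$ with no part equal to $1$, and one of them has a single part.
\end{proof}

For $1\le\delta\le\binom{m-1}2$, let $\Sigma$ be the Severi variety of irreducible plane curves of degree $m$ with $\delta$ nodes and no other singularities. It is irreducible \cite{Harris} and open in $\Sigma_\delta$. Its points are regular, by the classical fact that the nodes impose independent conditions on curves of degree at least $m-3$.

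\begin{corollary}\label{C:Severi}
If $\delta\ge m(m+3)/6$ and $(m,\delta)\ne(6,9)$, the exceptional divisor of the blow-up along the Severi variety maps birationally onto a divisor of $Y$, and gives a boundary divisor of $\Ub_{m,3}$. In all other cases it is contracted by $A$.
\end{corollary}

\begin{proof}
Treger \cite{Treger} proved that, in the stated range, the map sending a curve in $\Sigma$ to its set of nodes is birational onto its image. If a general $f\in\Sigma$ were not determined by its nodes, the pencil in the proof of Theorem \ref{T:regular}(3) would give a positive-dimensional fiber of this map. The nodes are not collinear, since $2\delta>m$. So Theorem \ref{T:blowup} applies.

If $3\delta<m(m+3)/2$, the curves singular at $\delta$ given points form at least a pencil. If $(m,\delta)=(6,9)$, the square of a cubic through the nodes is a second curve singular at all of them. In both cases Theorem \ref{T:regular}(3) applies.
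\end{proof}

\begin{remark}
Kummer quartic surfaces and the Segre cubic threefold are admissible, and so give boundary divisors of $\Ub_{4,4}$ and $\Ub_{3,5}$. Indeed, a quartic singular at the $16$ nodes of a Kummer surface contains the $16$ conics through six of them. These have total degree $32>4^2$, so the two quartics coincide. Likewise, a cubic singular at the $10$ nodes of the Segre cubic contains its $15$ planes, and $15>3^2$.
\end{remark}

\section{Line arrangements}

In this section $n=3$ and $f=L_1\cdots L_m$, where the lines $L_i$ are distinct and do not all pass through one point. Let $r_p$ be the number of lines through a singular point $p$. Then $f\in\Sigma_\mu$, with $\mu=\sum_p(r_p-1)^2$.

\begin{lemma}\label{L:lines}
The form $f$ is admissible.
\end{lemma}

\begin{proof}
The arrangement contains a triangle, so its singular points span $\PP^2$. Suppose that $Z_f\subset Z_g$. The partials of $g$ vanish to order at least $r_p-1$ at $p$, so $g$ vanishes there to order at least $r_p$. Each $L_i$ carries at least two singular points, and $\sum_{p\in L_i}(r_p-1)=m-1$. Thus $g$ has at least $m+1$ zeros on $L_i$, counted with multiplicity. Hence every $L_i$ divides $g$.
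\end{proof}

To apply Theorem \ref{T:blowup} we need the scheme structure of $\Sigma_\mu$ at $f$.

\begin{prop}\label{P:lines}
Let $R$ be a local Artin $\CC$-algebra with residue field $\CC$. Multiplication gives a bijection between the following two sets:
\begin{enumerate}
\item deformations $\widetilde L_1,\dots,\widetilde L_m$ of the lines over $R$ such that, for each singular point $p$, the deformations of the lines through $p$ contain a common $R$-point;
\item $R$-points of $\Sigma_\mu$ supported at $f$.
\end{enumerate}
\end{prop}

\begin{proof}
A deformation $\widetilde f$ of $f$ lies in $\Sigma_\mu$ if and only if, at each singular point $p$, its local equation $\widetilde\varphi\in R[[y_1,y_2]]$ lies in the ideal of its partials.

For a deformation as in (1), center the coordinates at the common point. Then $\widetilde\varphi$ is a unit times a form of degree $r=r_p$. So $\sum y_i\,\partial\widetilde\varphi/\partial y_i$ is a unit times $\widetilde\varphi$, and the map is well defined. It is injective because multiplication of distinct lines is unramified: if $\sum\dot L_if/L_i\in\CC f$ for linear forms $\dot L_i$, then each $\dot L_i$ is a multiple of $L_i$.

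Now let $\widetilde f$ be as in (2). We first show that it has multiplicity at least $r=r_p$ along an $R$-point $\widetilde p$ lifting $p$. Choose a vector field $\theta$ over $R[[y_1,y_2]]$ with $\theta\widetilde\varphi=\widetilde\varphi$. The partials of $\varphi$ form a regular sequence, so any two vector fields fixing $\varphi$ differ by a multiple of its Hamiltonian field. After subtracting a multiple of the Hamiltonian field of $\widetilde\varphi$, we may therefore assume that, modulo $\fm_R$,
\[
\theta=\frac1r\Bigl(y_1\frac\partial{\partial y_1}+y_2\frac\partial{\partial y_2}\Bigr)+\text{terms of higher order}.
\]
By Hensel's lemma, $\theta$ vanishes at a unique $R$-point $\widetilde p$, at which we center the coordinates. Then $1-\theta$ acts on the free $R$-module $R[[y]]/(y)^r$. Modulo $\fm_R$ it is triangular, with diagonal entries $1-j/r$ for $0\le j<r$. So it is invertible, and $\widetilde\varphi\in(y)^r$.

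We now show, by induction on the length of $R$, that these multiplicity conditions force $\widetilde f=\prod\widetilde L_i$, with $\widetilde L_i(\widetilde p)=0$ whenever $p\in L_i$. Let $0\ne\epsilon\in\fm_R$ be killed by $\fm_R$. Lifting the factorization over $R/(\epsilon)$, we obtain
\[
\widetilde f=\prod_i\widetilde L_i+\epsilon g,\qquad \widetilde L_i(\widetilde p)=\epsilon a_{ip}\quad(p\in L_i),
\]
with $g\in S_m$ and $a_{ip}\in\CC$. The multiplicity condition at $\widetilde p$ reads
\begin{equation}\label{E:mult}
g+\sum_{L_i\ni p}a_{ip}\,f/L_i\equiv0\pmod{\fm_p^{\,r_p}}.
\end{equation}
In particular, $g$ vanishes to order at least $r_p-1$ at every $p$. So its restriction to $L_i$ is divisible by that of $f/L_i$. It follows that $g=\sum\dot L_if/L_i$ for some linear forms $\dot L_i$. Replacing $\widetilde L_i$ by $\widetilde L_i+\epsilon\dot L_i$, we may assume that $g=0$. For $L_i\ni p$, the initial forms of the $f/L_i$ at $p$ have degree $r_p-1$ and are linearly independent. Hence \eqref{E:mult} gives $a_{ip}=0$.
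\end{proof}

An \emph{incidence scheme} in the sense of \cite[Definition 1.2]{LV} parameterizes distinct marked points $p_j$ and distinct marked lines in $\PP^2_\ZZ$, with prescribed incidences and non-incidences. The points $p_1,\dots,p_4$ are the standard frame, any two marked lines meet in a marked point, and each marked line contains at least three marked points. We use universality in the following form.

\begin{theorem}[{\cite[Theorem 1.3 and \S2.1]{LV}}]\label{T:LV}
Let $X$ be an affine scheme of finite type over $\ZZ$, and let $x\in X$. There is an incidence scheme isomorphic to an open subscheme of $X\times\mathbb A^e$, for some $e$, whose image in $X$ contains $x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:Murphy}]
Let $\cI$ be an incidence scheme, base changed to $\CC$, and take a configuration in $\cI$. Through each marked point draw further general lines, so that the multiplicities of the marked points become pairwise distinct and at least $3$. All other singular points of the resulting arrangement $f$ are nodes. The total number of lines can be any sufficiently large integer $m$.

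The curve $f$ determines the marked points, in order, and hence the marked lines. In particular, its stabilizer in $\PGL(3)$ is trivial. By Proposition \ref{P:lines}, a deformation of $f$ in $\Sigma_\mu$ amounts to a deformation of the marked configuration, with the frame free to move, together with deformations of the new lines in their pencils. Thus
\begin{equation}\label{E:germ}
\widehat\cO_{\Sigma_\mu,f}\ \text{ is a power series ring over the completed local ring of }\cI.
\end{equation}

To prove (1), we may assume that $T$ is smooth and affine. Regard a model of $T$ over a number field as a $\QQ$-scheme, and spread it out to an affine scheme $X$ over $\ZZ$. Apply Theorem \ref{T:LV} at the generic point. Then $\cI$ is smooth and has a component $\cI_0$ birational to $T\times\mathbb A^e$. The curves constructed from $\cI_0$ are parameterized injectively by an open subset of a product of projective bundles over $\PGL(3)\times\cI_0$, because the unordered new lines through $p_j$ are given by a binary form. By Proposition \ref{P:lines}, these curves are dense in a generically reduced component $\Sigma$ of $\Sigma_\mu$. This component is stably birational to $T$.

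By Lemma \ref{L:lines} and Theorem \ref{T:blowup}(3), the divisor $D_\Sigma$ is also stably birational to $T$. The frame $p_1,\dots,p_4$ gives an equivariant rational map $D_\Sigma\dashrightarrow\Sigma\dashrightarrow\PGL(3)$. So $D_\Sigma$ is birational to $\PGL(3)\times B_\Sigma$, and (1) follows.

To prove (2), apply Theorem \ref{T:LV} to $X=\Spec\ZZ[w]/(I\cap\ZZ[w])$ at the origin of $X_\QQ$, and take a configuration lying over the origin. By \eqref{E:germ}, and since $I\subset(w)^2$, there are formal coordinates $w,w',t_1,\dots,t_c$ on $P$ at $f$ in which $\Sigma_\mu$ has ideal $(I,t_1,\dots,t_c)$. We have $c\ge1$, because $E\ne0$.

Along a general pencil through $f$, the function $t_1$ vanishes to order one, while the elements of $I$ vanish to order at least two. So the point $\xi$ of Theorem \ref{T:blowup}(1) lies in the chart of the blow-up obtained by adjoining $I/t_1$ and $t_2/t_1,\dots,t_c/t_1$, and $I/t_1$ vanishes at $\xi$. Hence the completed local ring at $\xi$ is a power series ring over that of $\CC[w,t_1,I/t_1]$ at the origin.

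By Theorem \ref{T:blowup}(1), this is also the completed local ring of $Y$ at a smooth form $F$ with $W(F)=\CC f$. The stabilizer of $F$ in $\PGL(3)$ fixes $f$, so it is trivial. By Luna's slice theorem \cite{Luna}, the quotient map $Y^{ss}\to\Ub_{m,3}$ is smooth at $F$. This proves (2).

For the last assertion, take $I=(w_1^4,\,w_1^3w_2,\,w_1w_2^3,\,w_2^4)$ and $R=\CC[w,t,I/t]$, so that $R/(t)=\bigoplus_{j\ge0} I^j/I^{j+1}$. The monomial $a=w_1^2w_2^2$ is not in $I$, but it satisfies $(w_1,w_2)a\subset I$ and $aI\subset I^2$. So $R/(t)$ has depth zero at the origin. Thus $R$ has depth one and dimension three there, and it is neither normal nor Cohen--Macaulay. Neither property is affected by completion or by smooth factors.
\end{proof}

\end{document}
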